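\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{problem}{Class}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\bE}{\bar{\mathbb{E}}}
\newcommand{\bP}{\bar{\mathbb{P}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\Tb}{\bar T^{\min}}

\title{Sequential Multiple Testing with Many Streams:\\ A Dimension-Free Second-Order Theory}
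\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider sequential multiple testing with $K$ independent data streams that are stopped together. For fixed $K$, some procedures are known to have an expected sample size (ESS) within a constant of the minimum as the error levels vanish, but the known constant is exponential in $K$. We remove the dependence on $K$. For streams of finitely many types, we construct one procedure, computable in polynomial time, and compare it with the best permutation-equivariant procedure for the true number of signals. Any such competitor saves only a bounded expected number of observations on the event that its decision is acceptable. The bound is non-asymptotic and does not depend on $K$, on the error levels, or on the number of signals. It holds when the inverse error level, or the size of the smaller of the signal and noise sets, is at least a fixed power of $K$. We obtain second-order optimality, and a formula for the minimal ESS with bounded error, uniformly in $K$ for the standard error metrics. For the generalized misclassification rate and identical streams, these conclusions extend to fixed error levels. Against competitors tailored to the exact signal set, the best attainable excess is of order $\log K$. The main tool is a renewal theorem for the extremes of many random walks, with constants independent of their number.
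\end{abstract}

\section{Introduction}
Multiple testing asks for decisions on $K$ hypotheses under a bound on a global error rate, such as the familywise error rate \cite{holm}, its generalized version \cite{lr}, or the false discovery rate \cite{bh}. When data arrive over time, the sample size can be chosen adaptively and errors of both types can be controlled. For a single hypothesis, the sequential probability ratio test does this with the smallest possible expected sample size (ESS) \cite{ww}. We study $K$ hypotheses, each with its own data stream, when sampling ends in all streams at the same time \cite{db,sf17,sf19,hb}.

Specifically, let $A\subset[K]=\{1,\dots,K\}$ be the unknown set of signals, that is, of streams in which the alternative holds. A procedure is a stopping time $T$ together with an estimate $D$ of $A$. For a class $\Delta$ of procedures that meet given error constraints, put
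\[
T_A^{\min}(\Delta)=\inf_{(T,D)\in\Delta}\E_A[T].
\]
Song and Fellouris \cite{sf17,sf19} and He and Bartroff \cite{hb} found procedures whose ESS is $T_A^{\min}(1+o(1))$ for every $A$ as the error levels tend to zero. Liu and Song \cite{ls}, building on Lorden \cite{l67,l77}, proved that these procedures are \emph{second-order optimal}: their ESS is $T_A^{\min}+O(1)$. Under a uniqueness condition they also expanded $T_A^{\min}$ in two terms, of orders $|\log\alpha|$ and $|\log\alpha|^{1/2}$, where $\alpha$ is the error level.

This theory treats $K$ as small. The constant in \cite{ls} is at least $4^K$ for the misclassification rate, and the effect of $K$ is left open there. The first-order results in \cite{hb,bb} let $K$ grow, but only as $o(|\log\alpha|^{1/4})$. The high-dimensional results in \cite{mn,xf,gs} are of first order, and concern fixed samples or streams that are stopped separately. In applications, however, $K$ is often in the thousands and $\alpha$ is moderate. This raises the question of whether one procedure can be optimal to within a number of observations that does not grow with $K$.

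Two issues must be settled first. The infimum $T_A^{\min}$ includes procedures that favor the particular set $A$, and we show that no single procedure can match all of them to better than order $\log K$. We therefore use the benchmark of compound decision theory \cite{robbins,weinstein}, in which a competitor may be tuned to the number of signals but not to their labels. In addition, a competitor may give up at once with probability $\alpha$. This saves about $\alpha\log K$ observations, which is unbounded when $\alpha$ is fixed. Our results separate this effect from the rest.

\smallskip
\noindent\textbf{Our contributions.}
First, we construct a procedure $(T_*,D_*)$ that does not know the number $s$ of signals. Theorem \ref{thm:main} shows that every competitor $(T,D)$ satisfies
\begin{equation}\label{eq:intro}
\bE_s\big[(T_*-T)^+;\ D\text{ is acceptable}\big]\le C ,
\end{equation}
where $\bE_s$ averages over the signal sets of size $s$, and $C$ does not depend on $K$, $s$ or the error levels. For identical streams and the misclassification rate, the only restriction is
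\begin{equation}\label{eq:introS}
\frac{s\wedge(K-s)+1}{\alpha}\ge K^{\epsilon}\qquad\text{for a fixed }\epsilon>0 .
\end{equation}
This covers every $s$ when $K$ is at most polynomial in $1/\alpha$, and every $\alpha$ when $K^\epsilon\le s\le K-K^\epsilon$. The theorem also treats several types of streams, generalized familywise rates at unequal levels, prior bounds on the number of signals, and false discovery rates at levels below $1/K$.

Second, the same theorem gives the minimal ESS as a sum of fixed-sample probabilities. The error is bounded uniformly in $K$ whenever the gain from giving up is bounded. For the generalized misclassification rate, Theorem \ref{thm:fixed} removes this last proviso, so that \eqref{eq:introS} alone gives second-order optimality. For example, suppose $\alpha$ is fixed, $s$ is proportional to $K$, and fewer than $m_0$ mistakes are tolerated. The minimal ESS is then
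\[
\frac{1-\alpha}{I_*}\Big[\log K+\Big(\frac{\bar\eta}{m_0}-\frac12\Big)\log\log K\Big]+O(1),
\]
where $I_*$ is the Chernoff information and $\bar\eta\in[1/2,1)$ is explicit.

Finally, for the original benchmark $T_A^{\min}$, we reduce the exponential bound on the excess to order $\log K$ (Proposition \ref{prop:pointwise}). No procedure can improve on this order (Corollary \ref{cor:normal}).

As in Lorden's work, we argue that a competitor must have nearly enough evidence when it stops, and then bound the time needed to collect the rest. The usual bound on that time grows with the number of hypotheses. Our main new tool, Theorem \ref{thm:renewal}, is a bound that does not.

\smallskip
\noindent\textbf{Organization.}
Section \ref{sec:formulation} sets up the problem. Section \ref{sec:framework} contains the procedure and the main theorem, and Section \ref{sec:applications} applies it to specific error metrics. Section \ref{sec:normal} works out the case of normal means, and Section \ref{sec:conclusion} concludes. The remaining proofs are in the appendices.

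\section{Frequentist Formulation, Symmetry, and Minimum ESS}\label{sec:formulation}
There are $K\ge2$ independent streams of i.i.d.\ observations, divided into $B$ \emph{types} $\cK_1,\dots,\cK_B$ of sizes $K_1,\dots,K_B$. A stream of type $b$ has density $f_0^b$ if it is a null and $f_1^b$ if it is a signal. The case $B=1$ is that of identical streams, and $B=K$ is the model of \cite{ls}.

\begin{assumption}\label{as:moment}
For each $b$, the laws with densities $f_0^b$ and $f_1^b$ are distinct and mutually absolutely continuous, and $\log(f_1^b/f_0^b)$ has a finite third absolute moment under both.
\end{assumption}

Let $I_0^b=\int f_0^b\log(f_0^b/f_1^b)$ and $I_1^b=\int f_1^b\log(f_1^b/f_0^b)$. Let $\lambda_n^k$ be the log-likelihood ratio (LLR) of $f_1^b$ to $f_0^b$ in stream $k\in\cK_b$ after $n$ observations. The signal set belongs to a known collection $\cA\subset2^{[K]}$, and $\Prb_A$ is the law of the data when it equals $A$. The $\sigma$-field $\cF_n$ is generated by the first $n$ observations of all streams and by an independent randomizer. A procedure $\delta=(T,D)$ consists of an almost surely finite stopping time $T\ge1$ and an $\cF_T$-measurable decision $D\in\cA$.

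\subsection{Multiple Testing Error Rates}
The constraints below must hold for every $A\in\cA$. In the first three classes, $\cA=2^{[K]}$.

\begin{problem}\label{cl:gmr}
For $1\le m_0\le K$, the class $\Delta^{\rm gmr}_{m_0}(\alpha)$ requires $\Prb_A(|D\sd A|\ge m_0)\le\alpha$.
\end{problem}
\begin{problem}\label{cl:gfr}
For $m_1,m_2\ge1$ with $m_1+m_2\le K$, the class $\Delta^{\rm gfr}_{m_1,m_2}(\alpha,\beta)$ requires $\Prb_A(|D\setminus A|\ge m_1)\le\alpha$ and $\Prb_A(|A\setminus D|\ge m_2)\le\beta$.
\end{problem}
\begin{problem}\label{cl:fdr}
The class $\Delta^{\rm fdr}(\alpha,\beta)$ requires $\E_A[|D\setminus A|/(|D|\vee1)]\le\alpha$ and $\E_A[|A\setminus D|/(|D^c|\vee1)]\le\beta$.
\end{problem}
\begin{problem}\label{cl:prior}
Here $B=1$ and $\cA=\{A:s_-\le|A|\le s_+\}$, with $|\cA|\ge2$. The constraints are those of any class above, with $m_0=m_1=m_2=1$.
\end{problem}

We treat these together through a loss function $W$ that is normalized by the error levels.

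\begin{assumption}\label{as:loss}
For $D,S\in\cA$, $W(D\mid S)=w_{|D|}(|D\setminus S|,|S\setminus D|)$. There are an integer $m\ge1$ and numbers $0<\gamma_-\le\gamma_+\le1$ such that:
\begin{enumerate}
\item[(a)] $w_d(u,v)$ is nondecreasing in $u$ and $v$, vanishes at $(0,0)$, and is positive if $u\vee v\ge m$;
\item[(b)] $w_d(u,v)\le2^{u+v}w_d(u\wedge m,v\wedge m)$;
\item[(c)] the positive values of $W$ lie in $[1/\gamma_+,1/\gamma_-]$, and each $D$ has $W(D\mid S)>0$ for some $S$;
\item[(d)] either $\cA=2^{[K]}$, or $B=m=1$ and $\cA$ is as in Class \ref{cl:prior}.
\end{enumerate}
The class $\Delta$ contains every procedure with $\max_S\E_S[W(D\mid S)]\le1$, and every procedure in $\Delta$ has $\max_S\E_S[W(D\mid S)]\le2$.
\end{assumption}

A decision $D$ is \emph{acceptable} under $A$ if $W(D\mid A)=0$.

\subsection{Minimum ESS under Symmetry}
The \emph{profile} of $A$ is $s(A)=(|A\cap\cK_b|)_{b\le B}$. Let $\cA_s$ be the collection of sets in $\cA$ with profile $s$; we consider only profiles for which it is nonempty. Under $\bP_s$, the set $A$ is uniform on $\cA_s$ and the data follow $\Prb_A$. Our benchmark is
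\[
\Tb_s(\Delta)=\inf_{(T,D)\in\Delta}\bE_s[T].
\]
In Classes \ref{cl:gmr}--\ref{cl:prior}, we may permute the streams at random within types before running a procedure. Hence $\Tb_s$ is also the infimum of $\max_{A\in\cA_s}\E_A[T]$. It is also the smallest ESS under $A\in\cA_s$ among procedures in $\Delta$ that are equivariant under such permutations. All procedures in \cite{db,sf17,sf19,hb} are equivariant, up to the breaking of ties. When $B=K$, $\Tb_{s(A)}=T_A^{\min}$.

\section{A Framework for Dimension-Free Optimality}\label{sec:framework}

\subsection{The Procedure}
Write $\Lambda_n^S=\exp\sum_{k\in S}\lambda_n^k$, and let $\|\cdot\|$ be the $\ell_1$ norm. For each profile $j$ define
\[
L_j(n)=\frac1{|\cA_j|}\sum_{S\in\cA_j}\Lambda_n^S,\qquad
R_j(n,D)=\frac1{|\cA_j|}\sum_{S\in\cA_j}W(D\mid S)\Lambda_n^S,
\]
and $\bar L_j(n)=3^{-B}\sum_i2^{-\|i-j\|}L_i(n)$, where the sum is over profiles $i$. Call $D\in\cA$ \emph{certified} at time $n$ if
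\begin{equation}\label{eq:cert}
R_j(n,D)\le\bar L_j(n)\qquad\text{for every profile }j.
\end{equation}
Let $T_*$ be the first $n\ge1$ at which some set is certified. Let $d$ be the lexicographically first profile of a set certified at $T_*$. The decision $D_*$ consists of the $d_b$ streams of each type $b$ with the largest LLRs, with ties broken at random. We write $\delta_*=(T_*,D_*)$.

Mixtures over signal sets are standard in sequential detection; see, e.g., \cite{ft}. What matters here is that each profile is compared with a mixture of \emph{nearby} profiles. The procedure then pays neither for a union bound over streams nor for adapting to $s$.

\begin{remark}
We show in Appendix \ref{app:main} that only sets formed by the largest LLRs need to be checked. The sums in \eqref{eq:cert} are combinations of elementary symmetric polynomials. One step therefore takes $O(K^3)$ arithmetic operations when $B=1$, and polynomially many for any fixed $B$.
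\end{remark}

\subsection{Second-Order Optimality and the Minimum ESS}
Fix $A\in\cA_s$ and put $\rho_b=(s_b+1)/(K_b-s_b+1)$. For $k\in\cK_b$, the odds against the true state of stream $k$ are
\[
x_n^k=\rho_be^{\lambda_n^k}\quad(k\notin A),\qquad x_n^k=\big(\rho_be^{\lambda_n^k}\big)^{-1}\quad(k\in A).
\]
Write $x_n^G=\prod_{k\in G}x_n^k$. Let $\cE$ be the collection of $E\subset[K]$ such that $A\sd E$ lies in $\cA$ and is acceptable under $A$. For $E\in\cE$, let $\cG(E)$ be the collection of nonempty $G\subset E^c$ with $A\sd G\in\cA$, $|G\cap A|\le m$ and $|G\setminus A|\le m$. Define
\begin{equation}\label{eq:Phi}
\Phi_n=\min_{E\in\cE}\ \max_{G\in\cG(E)}\ \frac1{|G|}\log\big[W(A\sd E\mid A\sd G)\,x_n^G\big].
\end{equation}
Thus $\Phi_n\le0$ means that, for some acceptable decision, every nearby configuration that would make it wrong has been ruled out at the required level. Finally, set
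\begin{equation}\label{eq:Q}
n_*=\Big\lceil\max_{b\le B}\max\Big\{\frac{\log^+(K_b-s_b)}{I_1^b},\frac{\log^+s_b}{I_0^b}\Big\}\Big\rceil,\qquad
Q_s=n_*+\sum_{n\ge n_*}\Prb_A(\Phi_n>0).
\end{equation}
The quantity $Q_s$ involves no stopping time.

\begin{theorem}\label{thm:main}
Suppose Assumptions \ref{as:moment} and \ref{as:loss} hold. Then $\delta_*\in\Delta$. For every $\epsilon>0$ there is a constant $C$, depending only on $\epsilon$, $m$ and the densities $(f_0^b,f_1^b)_{b\le B}$, with the following property. If the profile $s$ satisfies
\begin{equation}\label{eq:S}
\frac{s_b\wedge(K_b-s_b)+1}{\gamma_+}\ge K_b^{\epsilon}\qquad\text{for every }b,
\end{equation}
then:
\begin{enumerate}
\item[(a)] every $(T,D)\in\Delta$ satisfies $\bE_s\big[(T_*-T)^+;\,W(D\mid A)=0\big]\le C$;
\item[(b)] for every $A\in\cA_s$,
\[
Q_s-C-C\gamma_+\log(K/\gamma_-)\ \le\ \Tb_s(\Delta)\ \le\ \E_A[T_*]\ \le\ Q_s+C .
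\]
\end{enumerate}
\end{theorem}

The proof is in Appendix \ref{app:main}. Part (a) does not require the error levels to be small. The term $\gamma_+\log(K/\gamma_-)$ in (b) comes only from the event that the competitor errs, and Theorem \ref{thm:fixed} will show that it cannot be omitted.

\begin{remark}
Before time $n_*$, a sum of odds over many streams can be made up of a large number of small terms. After time $(1+\tau)n_*$, for any fixed $\tau>0$, it is comparable to its largest term. Condition \eqref{eq:S} ensures that a competitor is unlikely to stop correctly before this second regime begins.
\end{remark}

For the original benchmark we have a weaker bound that does not need \eqref{eq:S}.

\begin{proposition}\label{prop:pointwise}
Under Assumptions \ref{as:moment} and \ref{as:loss}, there is a constant $C$, depending only on $m$ and the densities, such that for every $A\in\cA$,
\[
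\E_A[T_*]-T_A^{\min}(\Delta)\le C\log K+C\gamma_+\log(K/\gamma_-).
\]
\end{proposition}

\section{Applications under Different Error Metrics}\label{sec:applications}

\subsection{Familywise and False Discovery Rates}
Assumption \ref{as:loss} holds with the following choices, provided $K(\alpha\vee\beta)\le1$ in the last row. Class \ref{cl:prior} uses the same losses.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|c|c|c}
Class & $w_d(u,v)$ & $m$ & $\gamma_+$ & $\gamma_-$\\\hline
\ref{cl:gmr} & $\alpha^{-1}\one\{u+v\ge m_0\}$ & $m_0$ & $\alpha$ & $\alpha$\\
\ref{cl:gfr} & $\alpha^{-1}\one\{u\ge m_1\}+\beta^{-1}\one\{v\ge m_2\}$ & $m_1\vee m_2$ & $\alpha\vee\beta$ & $(\alpha\wedge\beta)/2$\\
\ref{cl:fdr} & $\frac{u}{\alpha(d\vee1)}+\frac{v}{\beta((K-d)\vee1)}$ & $1$ & $K(\alpha\vee\beta)$ & $(\alpha\wedge\beta)/2$
\end{tabular}
\end{center}
Theorem \ref{thm:main} therefore gives the following.

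\begin{corollary}\label{cor:classes}
Fix $\epsilon$, $m$ and densities satisfying Assumption \ref{as:moment}. In each of Classes \ref{cl:gmr}--\ref{cl:prior},
\[
\E_A[T_*]=\Tb_{s}(\Delta)+O(1)=Q_s+O(1),\qquad A\in\cA_s,
\]
uniformly over all $K$, $s$ and error levels for which $\gamma_+\le1$, \eqref{eq:S} holds, and $\gamma_+\log(K/\gamma_-)$ is bounded.
\end{corollary}

For example, let $\alpha$ and $\beta$ be of the same order. Then the conclusion holds for all profiles at once if $\alpha\le K^{-\epsilon}$ in Classes \ref{cl:gmr} and \ref{cl:gfr}, or if $\alpha\vee\beta\le K^{-1-\epsilon}$ in Class \ref{cl:fdr}. The corollary also allows very different levels, such as $\beta=e^{-1/\alpha}$, and it needs no uniqueness condition.

For the classical familywise rates, $Q_s$ is especially simple. Let $B=1$, $m_1=m_2=1$ and $\alpha+\beta\le1$. Then $\Phi_n\le0$ exactly when $x_n^k\le\beta$ for all nulls and $x_n^k\le\alpha$ for all signals. Let $P_0$ and $P_1$ be the laws of one null and one signal stream, and put $z=\log\frac{K-s+1}{s+1}$. Then
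\[
Q_s=n_*+\sum_{n\ge n_*}\Big\{1-P_0\big(\lambda_n\le z-|\log\beta|\big)^{K-s}\,P_1\big(\lambda_n\ge z+|\log\alpha|\big)^{s}\Big\}.
\]

\subsection{Generalized Misclassification Rate at Any Level}
Let $B=1$ and $\alpha_K=\alpha\wedge(\log K)^{-1}$. Define $\delta_{**}=(T_{**},D_{**})$ as follows. With probability $\alpha-\alpha_K$, stop at time $1$ and declare $\emptyset$. Otherwise, run $\delta_*$ at level $\alpha_K$. Clearly $\delta_{**}\in\Delta^{\rm gmr}_{m_0}(\alpha)$. Giving up in this way is familiar from variable-length coding \cite{ppv}. We use it to identify the minimal ESS, and do not recommend it in practice.

Let $\eta_*\in(0,1)$ minimize $\int f_0^{1-\eta}f_1^{\eta}$, write $e^{-I_*}$ for the minimum, and put $\bar\eta=\eta_*\vee(1-\eta_*)$. Let $Q_s(\alpha)$ denote \eqref{eq:Q} for Class \ref{cl:gmr} at level $\alpha$.

\begin{theorem}\label{thm:fixed}
Let $B=1$, suppose Assumption \ref{as:moment} holds, and fix $m_0$ and $\epsilon>0$. Uniformly over all $K$, $s$ and $\alpha\in(0,1)$ that satisfy \eqref{eq:introS}, and all $A$ with $|A|=s$,
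\[
\E_A[T_{**}]=\Tb_s\big(\Delta^{\rm gmr}_{m_0}(\alpha)\big)+O(1)=(1-\alpha+\alpha_K)\,Q_s(\alpha_K)+O(1).
\]
Moreover, uniformly over $\alpha\ge1/\log K$ and $s/K$ in a compact subset of $(0,1)$,
\begin{equation}\label{eq:fixed}
\Tb_s\big(\Delta^{\rm gmr}_{m_0}(\alpha)\big)=\frac{1-\alpha}{I_*}\Big[\log K+\Big(\frac{\bar\eta}{m_0}-\frac12\Big)\log\log K\Big]+O(1).
\end{equation}
\end{theorem}
The proof is in Appendix \ref{app:fixed}.

\section{Normal Means under the Misclassification Rate}\label{sec:normal}
We now take the symmetric setting of the numerical study in \cite{ls}, with $m_0=1$. Thus $B=1$, $f_0=\mathcal N(0,1)$, $f_1=\mathcal N(\mu,1)$ and $I=\mu^2/2$. Let $Z$ be the maximum of $K$ independent standard normal variables, and for $y\ge0$ put
\[
t_y(Z)=\frac{y+Z^2+Z\sqrt{Z^2+2y}}{I},\qquad q_K(y)=\E[t_y(Z)].
\]

\begin{corollary}\label{cor:normal}
Let $K$ be even, $\alpha\le1/(K+1)$ and $\Delta=\Delta_1^{\rm gmr}(\alpha)$. With error terms depending only on $\mu$,
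\[
\Tb_{K/2}=q_K(|\log\alpha|)+O(1),\qquad T_A^{\min}=\Tb_0=q_K\big(|\log\alpha|-\log(K+1)\big)+O(1)\quad\text{for all }A.
\]
Consequently, every procedure in $\Delta$ satisfies
\[
\max_A\big(\E_A[T]-T_A^{\min}\big)\ge\frac{\log K}{I}-O(1).
\]
\end{corollary}
\begin{proof}
Corollary \ref{cor:classes} applies with $\epsilon=1$, and $\Phi_n>0$ exactly when some $x_n^k>\alpha$. Take $y=|\log\alpha|$ for $s=K/2$ and $y=|\log\alpha|-\log(K+1)$ for $s=0$. For $n\ge1$,
\[
\Prb_A(\Phi_n>0)=\Prb\big(nI-\sqrt{2nI}\,Z<y\big)=\Prb\big(n<t_y(Z)\big).
\]
Hence $Q_s=\E[n_*\vee t_y(Z)]+O(1)$. We have $n_*\le1+(\log K)/I$, $t_y(Z)\ge2(Z^+)^2/I$, and $\Prb(Z<\sqrt{(\log K)/2})=O(1/\log K)$. Thus $Q_s=q_K(y)+O(1)$.

The reflection $x\mapsto\mu-x$ in one stream exchanges its two hypotheses and preserves $\Delta$. So $T_A^{\min}=T_\emptyset^{\min}=\Tb_0$ for all $A$. The maximal excess of any procedure is therefore at least $\Tb_{K/2}-\Tb_0$. Finally, $t_y(Z)$ is nondecreasing in $y$, with slope at least $1/I$ on the event $\{Z\ge0\}$, which has probability $1-2^{-K}$.
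\end{proof}

Thus the order $\log K$ in Proposition \ref{prop:pointwise} is sharp. The Sum-Intersection rule of \cite{sf19} has the same ESS under every $A$ in this model. For any valid threshold, it therefore exceeds the minimum at $A=\emptyset$ by at least $(\log K)/I-O(1)$. In contrast, $\delta_*$ is within $O(1)$ of the minimum there.

For fixed $K$ and $y\to\infty$, $I\,q_K(y)=y+\E[Z]\sqrt{2y}+\E[Z^2]+o(1)$. The first two terms give the expansion in \cite{ls}. The third is about $2\log K$, which agrees with the observation in \cite{ls} that the two-term approximation deteriorates as $K$ increases.

\section{Conclusions and Future Work}\label{sec:conclusion}
Once competitors must treat identical streams alike, second-order optimality is possible with a constant that does not depend on the number of streams. One procedure attains it without knowing the number of signals, and the minimal ESS is given by fixed-sample probabilities.

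Several questions remain open. When both $1/\alpha$ and $s\wedge(K-s)$ are smaller than every power of $K$, we have only Proposition \ref{prop:pointwise}. Our constants depend on the number of types and of tolerated errors, and we have not tried to make them numerically small. False discovery rates at levels above $1/K$ are not covered. Finally, Theorem \ref{thm:fixed} treats only the generalized misclassification rate for identical streams.

\appendix

\section{Proof of Theorem \ref{thm:main}}\label{app:main}
Throughout, $C$ and $c$ are positive constants that depend only on the densities, $m$ and $\epsilon$, and may change from line to line. We fix $A\in\cA_s$ and write $\Prb=\Prb_A$.

\subsection{Notation and Main Steps}
A \emph{group} is a nonempty set $\cK_b\setminus A$ of nulls or $\cK_b\cap A$ of signals. Let $N_g$ be the size of group $g$. Put $Y_n^k=-\lambda_n^k$ for nulls and $Y_n^k=\lambda_n^k$ for signals. Then $x_n^k=\varrho_ge^{-Y_n^k}$, where $\varrho_g=\rho_b$ for nulls and $\varrho_g=1/\rho_b$ for signals.

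Within a group, the $Y^k$ are i.i.d.\ random walks, with increment $\xi_g$ say. Let $\varphi_g(\eta)=\E e^{-\eta\xi_g}$. This function equals $1$ at $\eta=0,1$ and is less than $1$ in between. The tilted mean $\mu_g(\eta)=\E[\xi_ge^{-\eta\xi_g}]/\varphi_g(\eta)$ decreases continuously and strictly on $[0,1]$ from $I_g$ to $-\tilde I_g$. Here $(I_g,\tilde I_g)$ is $(I_0^b,I_1^b)$ for nulls and $(I_1^b,I_0^b)$ for signals. Thus $n_*=\lceil\max_g(\log N_g)/\tilde I_g\rceil$.

Let $\tau>0$ be the small constant chosen in Lemma \ref{lem:early}. Put $a_g=\tilde I_g/(1+\tau)$, and fix $\theta\in(0,1)$ with $\mu_g(\theta)<-a_g$ for all $2B$ possible groups. With the constant $n_1\ge1$ of Lemma \ref{lem:tilt}, define
\[
n_0=n_1\vee\lceil(1+\tau)n_*\rceil,\qquad \cR_n=\{Y_n^k\ge-a_gn\text{ for all }g\text{ and all }k\in g\}.
\]
Since $\E e^{-Y_n^k}=1$ and $N_g\le e^{a_gn_0}$,
\begin{equation}\label{eq:regular}
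\sum_{n\ge n_0}\Prb(\cR_n^c)\le\sum_g\sum_{n\ge n_0}N_ge^{-a_gn}\le C .
\end{equation}

Let $\hat x_n^k$ be the larger of $x_n^k$ and the $2m$-th largest of the odds in its group. If the group has fewer than $2m$ streams, let $\hat x_n^k=x_n^k$. Define
\[
z_n^k=x_n^k/\hat x_n^k\le1,\qquad \Gamma_n=\sum_k(z_n^k)^\theta\in[1,K].
\]
The variable $\Gamma_n$ counts, softly, the streams whose odds are near the top of their group.

We next record the structure of $\Phi_n$. Each $E\in\cE$ has fewer than $m$ nulls and fewer than $m$ signals. If $\cA\ne2^{[K]}$, then $\cE=\{\emptyset\}$. Let $D=A\sd E$ and $S\in\cA$, and write $S\sd A=F\cup G$ with $F\subset E$ and $G\subset E^c$. Let $G'\subset G$ keep $m\wedge|G\setminus A|$ of its nulls and $m\wedge|G\cap A|$ of its signals. Then $A\sd G$ and $A\sd G'$ lie in $\cA$, and Assumption \ref{as:loss}(a,b) gives
\begin{equation}\label{eq:reduce}
W(D\mid S)\le W(D\mid A\sd G)\le4^m2^{|G|}\,W(D\mid A\sd G').
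\end{equation}
If $G=\emptyset$ these terms vanish, and otherwise $G'\in\cG(E)$. With Assumption \ref{as:loss}(c), this shows that $\Phi_n$ is finite.

The loss and the constraints in \eqref{eq:Phi} depend only on how many streams $E$ and $G$ take from each group. Given these numbers, the minimum is attained when $E$ takes the largest odds in each group, and the maximum when $G$ takes the next largest. Hence
\begin{equation}\label{eq:structure}
\begin{minipage}{0.85\textwidth}
$\Phi_n$ is a fixed nondecreasing function of the $2m\wedge N_g$ largest odds in each group $g$, and multiplying all odds by $e^y$ adds $y$ to it.
\end{minipage}
\end{equation}

For an interval $J$ of length one, let $\chi_n^J=\one\{\cR_n,\ \Phi_n\in J\}$. By \eqref{eq:structure} and Theorem \ref{thm:renewal} in Appendix \ref{app:renewal},
\begin{equation}\label{eq:ren}
\sum_{n\ge n_0}\E[\chi_n^J\Gamma_n]\le C,\qquad \E\Big[\Big(\sum_{n\ge n_0}\chi_n^J\Big)^2\Big]\le C .
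\end{equation}

We also need three lemmas, which are proved in Subsection \ref{app:support}. The first says when $\delta_*$ must have stopped.

\begin{lemma}\label{lem:stop}
There is $c_0\in(0,1)$, depending only on $B$ and $m$, such that $T_*\le n$ whenever $n\ge1$ and $\Gamma_ne^{\Phi_n}\le c_0$.
\end{lemma}

The second says that a competitor has nearly enough evidence when it stops. Given a procedure $(T,D)$, let $\cC=\{W(D\mid A)=0\}$. On $\cC$ define, for $n\ge T$,
\[
X_n=\sum_{G\in\cG(A\sd D)}W(D\mid A\sd G)\,x_n^G,\qquad X^*=\sup_{n\ge T}X_n .
\]
Taking $E=A\sd D$ in \eqref{eq:Phi} shows that
\begin{equation}\label{eq:PhiX}
\Phi_n\le\log^+X_n\le\log^+X^*\qquad\text{on }\cC\cap\{T\le n\}.
\end{equation}

\begin{lemma}\label{lem:competitor}
Let $(T,D)$ be any procedure and let $\cL\in\cF_T$ not depend on $A$. Put $\omega=\max_{\|j-s\|\le2m}\bE_j[W(D\mid A);\cL]$. Then $\bP_s(\cC\cap\cL,\ X^*>y)\le C\omega/y$ for all $y>0$.
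\end{lemma}

The third is the only place where \eqref{eq:S} is used.

\begin{lemma}\label{lem:early}
If $\tau$ is small enough in terms of $\epsilon$, $m$ and the densities, then \eqref{eq:S} implies that $\Prb(\Phi_n\le cn_0)\le C/n_0$ for $n_*\le n\le n_0$.
\end{lemma}

\subsection{Proofs of Theorem \ref{thm:main} and Proposition \ref{prop:pointwise}}
\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Step 1: a crude tail bound.}
Let $\varphi_0=\max_b\int(f_0^bf_1^b)^{1/2}<1$, and let $\sigma$ be a finite stopping time. By \eqref{eq:structure}, $\Phi_{\sigma+t}\le\Phi_\sigma+\max_k\log(x^k_{\sigma+t}/x^k_\sigma)$. Markov's inequality for the square roots of these ratios gives
\begin{equation}\label{eq:crude}
\Prb\big(Ke^{\Phi_{\sigma+t}}>c_0\mid\cF_\sigma\big)\le CK^{3/2}e^{\Phi_\sigma/2}\varphi_0^t .
\end{equation}
For $t\ge1$, the event on the left contains both $\{T_*>\sigma+t\}$ and $\{\Phi_{\sigma+t}>0\}$. Also $\Phi_0\le\log((K+1)/\gamma_-)$. So for some integer $n_2\le C\log(K/\gamma_-)$,
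\begin{equation}\label{eq:n2}
\sum_{n\ge n_2}\big[\Prb(T_*>n)+\Prb(\Phi_n>0)\big]\le C .
\end{equation}
In particular, $T_*$ is finite.

\textbf{Step 2: $\delta_*\in\Delta$.}
We first show that $D_*$ is certified, by a standard ranking argument \cite{eaton}. Let $k\in D$ and $l\notin D$ have the same type and $\lambda_n^l\ge\lambda_n^k$. Let a prime denote the exchange of $k$ and $l$. Then
\[
|\cA_j|\,\big(R_j(n,D)-R_j(n,D')\big)=\sum_{S\in\cA_j:\ k\in S,\ l\notin S}\big(\Lambda_n^{S'}-\Lambda_n^S\big)\big(W(D\mid S')-W(D\mid S)\big)\ge0 .
\]
Repeated exchanges turn a certified set of profile $d$ into $D_*$, so $D_*$ is certified. Since $\delta_*$ is equivariant, each $S\in\cA_j$ satisfies
\[
\E_S[W(D_*\mid S)]=\E_\emptyset[R_j(T_*,D_*);T_*<\infty]\le\E_\emptyset[\bar L_j(T_*);T_*<\infty]\le3^{-B}\sum_i2^{-\|i-j\|}\le1 .
\]

\textbf{Step 3: $\delta_*$ rarely continues while $\Phi_n\le0$.}
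If $T_*>n$ and $\Phi_n\in[-i-1,-i]$, then $\Gamma_n>c_0e^{i}$ by Lemma \ref{lem:stop}. Hence \eqref{eq:regular} and \eqref{eq:ren} give
\begin{equation}\label{eq:step3}
\sum_{n\ge n_0}\Prb(T_*>n,\ \Phi_n\le0)\le C+\sum_{i\ge0}\frac{e^{-i}}{c_0}\sum_{n\ge n_0}\E\big[\chi_n^{[-i-1,-i]}\Gamma_n\big]\le C .
\end{equation}

\textbf{Step 4: a competitor rarely stops correctly while $\Phi_n>0$.}
Let $(T,D)$, $\cL$ and $\omega$ be as in Lemma \ref{lem:competitor}. On $\cC\cap\{T\le n\}$, the event $\Phi_n\in(i,i+1]$ with $i\ge0$ forces $X^*>e^i$, by \eqref{eq:PhiX}. We use \eqref{eq:regular}, then the Cauchy--Schwarz inequality with \eqref{eq:ren} and Lemma \ref{lem:competitor}:
\begin{align}
\sum_{n\ge n_0}\bP_s(\cC\cap\cL,\ T\le n,\ \Phi_n>0)
&\le C+\sum_{i\ge0}\bE_s\Big[\sum_{n\ge n_0}\chi_n^{(i,i+1]};\ \cC\cap\cL,\ X^*>e^i\Big]\notag\\
&\le C+C\sum_{i\ge0}\big(1\wedge\omega e^{-i}\big)^{1/2}\le C(1+\log^+\omega).\label{eq:step4}
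\end{align}
By \eqref{eq:PhiX} at time $n_0$ and Lemmas \ref{lem:competitor} and \ref{lem:early}, we also have
\begin{equation}\label{eq:step4b}
\bP_s(\cC\cap\cL,\ T\le n_0)\le C/n_0+C\omega e^{-cn_0}.
\end{equation}

\textbf{Step 5: conclusion.}
Let $(T,D)\in\Delta$ and take $\cL$ to be the whole space, so that $\omega\le2$. Part (a) follows from \eqref{eq:step3}--\eqref{eq:step4b}, because
\[
\bE_s[(T_*-T)^+;\cC]\le n_0\bP_s(\cC,T\le n_0)+\sum_{n\ge n_0}\big[\bP_s(\cC,T\le n,\Phi_n>0)+\Prb(T_*>n,\Phi_n\le0)\big].
\]

For (b), let $V=n_0+\sum_{n\ge n_0}\one\{\Phi_n>0\}$. Lemma \ref{lem:early} gives
\begin{equation}\label{eq:V}
0\le\E V-Q_s=\sum_{n_*\le n<n_0}\Prb(\Phi_n\le0)\le C .
\end{equation}
By \eqref{eq:step3}, $\E T_*\le\E V+C\le Q_s+C$. By equivariance, $\Tb_s\le\bE_sT_*=\E_AT_*$. For the lower bound, note that
\[
V-T\le n_0\one\{T\le n_0\}+\sum_{n\ge T\vee n_0}\one\{\Phi_n>0\}.
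\]
Thus $\bE_s[V-T;\cC]\le C$ by \eqref{eq:step4} and \eqref{eq:step4b}. Next, $\bP_s(\cC^c)\le2\gamma_+$ and $n_0\le C\log K$. So \eqref{eq:n2} gives
\[
\bE_s[V;\cC^c]\le2\gamma_+(n_0+n_2)+C\le C\gamma_+\log(K/\gamma_-)+C .
\]
Adding the two bounds and using $Q_s\le\E V$ completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pointwise}]
Let $(T,D)\in\Delta$. Up to a constant factor of at most $(K+1)^{|G|}$, $x^G_n$ is the likelihood ratio of $\Prb_{A\sd G}$ to $\Prb_A$. Therefore
\[
\E[X_T;\cC]\le\sum_{|G|\le2m}2(K+1)^{|G|}\le K^C .
\]
By \eqref{eq:PhiX} and Jensen's inequality, $\E[\Phi_T^+;\cC]\le C\log K$. Summing \eqref{eq:crude} over $t$ with $\sigma=T$ gives $\E[(T_*-T)^+\mid\cF_T]\le C(\log K+\Phi_T^+)$. Finally, $\E[T_*;\cC^c]\le2\gamma_+n_2+C$ by \eqref{eq:n2}. None of these bounds involves $\epsilon$.
\end{proof}

\subsection{Supporting Lemmas}\label{app:support}
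For a profile $s+t$, write $\rho^t=\prod_b\rho_b^{t_b}$ and $\kappa(t)=\rho^{-t}|\cA_s|/|\cA_{s+t}|$. We claim that
\begin{equation}\label{eq:kappa}
1\le\kappa(t)\le(2e)^{\|t\|}\,\|t\|!\,.
\end{equation}
Indeed, for one type and $t>0$, we have $|\cA_s|/|\cA_{s+t}|=\prod_{i=1}^t(s+i)/(K-s-i+1)$. The numerator lies between $(s+1)^t$ and $t!\,(s+1)^t$. The denominator lies between $((K-s)/e)^t$ and $(K-s)^t$. The case $t<0$ is symmetric, and multiplying over types gives \eqref{eq:kappa}. By the definition of the odds, each $S\in\cA_{s+t}$ satisfies
\begin{equation}\label{eq:LR}
x_n^{S\sd A}=\rho^t\,\frac{\Lambda_n^S}{\Lambda_n^A},\qquad\text{and so}\qquad
\frac{\Lambda_n^S}{|\cA_{s+t}|}=\kappa(t)\,x_n^{S\sd A}\,\frac{\Lambda_n^A}{|\cA_s|}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:stop}]
We drop the index $n$. Let $E$ attain the minimum in \eqref{eq:Phi} and consist of the largest odds in each group. Put $D=A\sd E$. We first show that every nonempty $G\subset E^c$ with $A\sd G\in\cA$ satisfies
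\begin{equation}\label{eq:dom}
W(D\mid A\sd G)\,\hat x^G\le4^m2^{|G|}e^{|G|\Phi}.
\end{equation}

If $G\in\cG(E)$, replace it by the set with the same group counts and the largest odds outside $E$. This does not change the loss or decrease $\hat x^G$, and $\hat x=x$ on the new set. Hence
\begin{equation}\label{eq:dom0}
W(D\mid A\sd G)\,\hat x^G\le e^{|G|\Phi},\qquad G\in\cG(E).
\end{equation}
For general $G$, choose $G'$ in \eqref{eq:reduce} to keep the nulls and signals with the largest $\hat x$. By \eqref{eq:reduce} and \eqref{eq:dom0}, it suffices to prove that $\hat x^{G\setminus G'}\le e^{|G\setminus G'|\Phi}$.

Suppose $\cA=2^{[K]}$. If a null is discarded, the $m$ retained nulls form a set in $\cG(E)$ with loss at least $1$. By \eqref{eq:dom0}, the smallest of their values $\hat x^k$ is at most $e^\Phi$. The same bound then holds for each discarded null. Signals are treated in the same way.

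Otherwise $m=1$ and $E=\emptyset$. Pair discarded nulls with discarded signals as far as possible. Each pair lies in $\cG(\emptyset)$ and has loss at least $1$, so its product is at most $e^{2\Phi}$. If a null is left unpaired, then $|A\sd G|>s$, so sets of size $s+1$ belong to $\cA$. That null alone then lies in $\cG(\emptyset)$, and its value is at most $e^\Phi$. The same applies to an unpaired signal. This proves \eqref{eq:dom}.

Now let $F_0=\{k\in E:x^k>1\}$ and $A_0=A\sd F_0\in\cA$. Fix a profile $j$ and $S\in\cA_j$, and write $S\sd A=F\cup G$ as before. Only $G\ne\emptyset$ contributes to $R_j(n,D)$. We have $x^F\le x^{F_0}$, and both $\|j-s\|$ and $\|j-s(A_0)\|$ are at most $2m+|G|$. Bound $\bar L_j$ from below by the single term belonging to $A_0$. By \eqref{eq:reduce}, \eqref{eq:kappa}, \eqref{eq:LR} and \eqref{eq:dom}, the contribution of $S$ to $R_j/\bar L_j$ is at most
\[
3^B(4e)^{2m+|G|}(2m+|G|)!\;W(D\mid A\sd G)\,x^G\le C^{|G|}\,|G|!\;e^{|G|\Phi}z^G ,
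\]
where $z^G=\prod_{k\in G}z^k$ and $C$ depends only on $B$ and $m$. There are at most $4^m$ choices of $F$. Also $\sum_{|G|=r}z^G\le(\sum_kz^k)^r/r!\le\Gamma^r/r!$. Hence $R_j/\bar L_j\le\sum_{r\ge1}(C\Gamma e^\Phi)^r$. This is at most $1$ if $\Gamma e^\Phi$ is small enough, and then $D$ is certified.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:competitor}]
Under $\Prb_A$, the process $(X_{T+t}\one_{\cC\cap\cL})_{t\ge0}$ is a nonnegative martingale. By the maximal inequality for such martingales, it suffices to show that $\bE_s[X_T;\cC\cap\cL]\le C\omega$.

Write $S=A\sd G$, and use \eqref{eq:LR} to change measure from $\Prb_A$ to $\Prb_S$. This gives
\[
\bE_s[X_T;\cC\cap\cL]=\frac1{|\cA_s|}\sum_{\|t\|\le2m}\ \sum_{S\in\cA_{s+t}}\rho^t\,\E_S\big[W(D\mid S)\,\nu(S,D);\cL\big],
\]
where $\nu(S,D)$ counts the sets $A\in\cA_s$ for which $D$ is acceptable and $S\sd A\in\cG(A\sd D)$. For such an $A$, the set $S\sd D$ is the disjoint union of $S\sd A$ and $A\sd D$, and it has at most $4m$ elements. Since $A$ is determined by the subset $S\sd A$, we get $\nu(S,D)\le2^{4m}$. Finally, $\rho^t|\cA_{s+t}|/|\cA_s|\le1$ by \eqref{eq:kappa}, and the number of vectors $t$ is bounded.
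\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:early}]
The claim is trivial for bounded $n_0$, so we may assume that $n_*$ is large. The assumptions are symmetric in the two hypotheses. We may therefore assume that the maximum defining $n_*$ is attained by the null group of some type $b$, and we omit $b$ from $I_0^b$, $I_1^b$ and $s_b$. Let $N$ be the size of this group and $\ell=\log N$. Then $n_*=\lceil\ell/I_1\rceil$, and $n_0$ is of order $\ell$.

Put $n'=\lfloor(1-\tau)\ell/I_1\rfloor$. By the law of large numbers, $P_1(|\lambda_{n'}-(1-\tau)\ell|\le\tau\ell/4)\ge1/2$. A change of measure gives
\[
P_0\big(\lambda_{n'}\ge(1-2\tau)\ell\big)\ge\tfrac12N^{-1+3\tau/4}.
\]
Since $n-n'\le3\tau\ell/I_1$, the next $n-n'$ increments sum to at least $-3\tau\ell(I_0+1)/I_1$ with $P_0$-probability at least $1/2$. Let $a=2+3(I_0+1)/I_1$. The number of nulls in the group with
\begin{equation}\label{eq:highnull}
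\lambda_n^k\ge(1-a\tau)\ell
\end{equation}
is then binomial with mean at least $N^{3\tau/4}/4$. By Chebyshev's inequality, it is at least $2m$ outside an event of probability $C/\ell$. Each such null has $x_n^k\ge(s+1)N^{-a\tau}/2$.

\emph{Case 1: $\cA=2^{[K]}$, or sets of size $s+1$ belong to $\cA$.}
Given $E\in\cE$, let $G$ consist of $m$ of these nulls outside $E$. Then $G\in\cG(E)$, and by \eqref{eq:S},
\[
W(A\sd E\mid A\sd G)\,x_n^G\ge\gamma_+^{-1}(s+1)\,2^{-m}N^{-ma\tau}\ge2^{-m}N^{\epsilon-ma\tau}.
\]
If $\tau\le\epsilon/(2ma)$, it follows that $\Phi_n>cn_0$.

\emph{Case 2: otherwise.}
Here $B=m=1$ and $s\ge1$. Let $c_1=1\wedge(I_1/(2I_0))$. We claim that, outside an event of probability $C/\ell$, some signal $l$ has
\begin{equation}\label{eq:lowsignal}
\lambda_n^l\le(1+3\tau)\ell-c_1\log s .
\end{equation}
If $s\le N^\tau$, this follows from Chebyshev's inequality for one signal, because $nI_1\le(1+\tau)\ell+C$.

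If $s>N^\tau$, let $t=\lfloor(\log s)/(2I_0)\rfloor\le n_*$. Then
\[
P_1(\lambda_t\le0)\ge e^{-3tI_0/2}P_0(-3tI_0/2\le\lambda_t\le0)\ge\tfrac12s^{-3/4}.
\]
The remaining $n-t$ increments sum to at most $(n-t)I_1+\tau\ell$ with $P_1$-probability at least $1/2$. So each signal satisfies \eqref{eq:lowsignal} with probability at least $s^{-3/4}/4$. All of them fail with probability at most $\exp(-s^{1/4}/4)\le C/\ell$. This proves the claim.

Take $G=\{k,l\}$, with $k$ as in \eqref{eq:highnull} and $l$ as in \eqref{eq:lowsignal}. By \eqref{eq:S},
\[
W(A\mid A\sd G)\,x_n^G\ge\gamma_+^{-1}s^{c_1}N^{-(a+3)\tau}\ge\tfrac12N^{c_1\epsilon-(a+3)\tau}.
\]
If $\tau\le c_1\epsilon/(2a+6)$, then again $\Phi_n>cn_0$. We choose $\tau$ to meet these finitely many conditions for all types and both hypotheses.
\end{proof}

\section{A Renewal Theorem for the Extremes of Many Random Walks}\label{app:renewal}
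We keep the walks $Y^k$, the odds $x^k$, the events $\cR_n$ and the variables $\Gamma_n$ of Appendix \ref{app:main}. The statistical meaning of $\Phi_n$ plays no role here.

\begin{theorem}\label{thm:renewal}
Let $\Phi_n$ be any real-valued process satisfying \eqref{eq:structure}. Let $J$ be an interval of length one, and put $\chi_n=\one\{\cR_n,\ \Phi_n\in J\}$. Then
\[
\sum_{n\ge n_1}\E[\chi_n\Gamma_n]\le C,\qquad\E\Big[\Big(\sum_{n\ge n_1}\chi_n\Big)^2\Big]\le C .
\]
The constant does not depend on $J$, on the function in \eqref{eq:structure}, or on the numbers $N_g$ and $\varrho_g$.
\end{theorem}

The proof has three steps. We first show that $\Phi$ leaves $J$ after about $\log\Gamma_n$ further observations. We then bound the mean of $\Gamma_n$ during visits to $J$ by comparison with a system that has half as many walks. Together these give an inequality that bounds the occupation time in terms of a fraction of itself.

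\begin{proof}
Put $M=2m$ and $\varphi=\max_g\varphi_g(\theta)<1$. Consider all systems with group sizes $N_g'$ between $N_g\wedge M$ and $N_g$, using the same function in \eqref{eq:structure} and the same $\varrho_g$. For each system let $u(N')=\sum_{n\ge n_1}\E\chi_n$. Let $u^*$ be the maximum of $u(N')$ over these finitely many systems. Steps 1 and 2 apply to each of them.

\textbf{Step 1: escape from $J$.}
Suppose that $x_{n+t}^k\le e^{-2}\hat x_n^k$ for all $k$. Then each of the $M$ largest odds in each group has shrunk by a factor of at least $e^2$, so $\Phi_{n+t}\le\Phi_n-2$. By Markov's inequality with exponent $\theta$, the conditional probability given $\cF_n$ that this fails is at most $e^2\Gamma_n\varphi^t$. Hence, on $\{\Phi_n\in J\}$,
\begin{equation}\label{eq:escape}
\E\Big[\sum_{t\ge0}\chi_{n+t}\,\Big|\,\cF_n\Big]\le1+\sum_{t\ge1}1\wedge(e^2\Gamma_n\varphi^t)\le C(1+\log\Gamma_n).
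\end{equation}
Apply this at the first $n\ge n_1$ with $\chi_n=1$ and $\Gamma_n\le h$. For every $h\ge1$ we get
\begin{equation}\label{eq:smallGamma}
\sum_{n\ge n_1}\E[\chi_n;\Gamma_n\le h]\le C(1+\log h).
\end{equation}
Taking $h=K$ shows that $u^*<\infty$.

\textbf{Step 2: comparison with a smaller system.}
We prove that
\begin{equation}\label{eq:halving}
\sum_{n\ge n_1}\E[\chi_n\Gamma_n]\le Cu^* .
\end{equation}
A group with at most $4M$ walks contributes at most $4M$ to $\Gamma_n$. Consider a group $g$ of size $N>4M$, and fix $n\ge n_1$. Represent its walks at time $n$ as $F^{-1}(U_k)$, where $F$ is their distribution function and the $U_k$ are independent uniform variables. The indicator $\chi_n$ depends on this group only through the $M$ smallest values $U_{(1)}<\dots<U_{(M)}$.

Condition on these values and on the other groups. Write $v=U_{(M)}$ and $y=F^{-1}(v)$. The other $N-M$ variables are uniform on $(v,1)$. On $\cR_n$ we have $y\ge-a_gn$. By Lemma \ref{lem:tilt}(a) below, each of these walks contributes to $\Gamma_n$, in conditional mean, at most
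\[
1\wedge\frac{\E[e^{-\theta(Y_n-y)};Y_n\ge y]}{1-v}\le1\wedge\frac{C\,\Prb(Y_n<y)}{1-v}\le1\wedge\frac{Cv}{1-v}\le Cv .
\]
The group therefore contributes at most $M\,\E\chi_n+C\,\E[\chi_nNU_{(M)}]$ to $\E[\chi_n\Gamma_n]$.

The density of $(U_{(1)},\dots,U_{(M)})$ is $\frac{N!}{(N-M)!}(1-v)^{N-M}$ on the ordered simplex, where $v$ is the last coordinate. Its ratio to the corresponding density for $\lceil N/2\rceil$ variables is at most $4^M(1-v)^{N/3}$. Since $Nv(1-v)^{N/3}\le3$,
\[
\E[\chi_nNU_{(M)}]\le3\cdot4^M\,\E'\chi_n ,
\]
where $\E'$ refers to the system in which this group has $\lceil N/2\rceil$ walks. That system belongs to our family. Summing over $n$ and over the groups proves \eqref{eq:halving}.

\textbf{Step 3: conclusion.}
By \eqref{eq:smallGamma} and \eqref{eq:halving}, every system satisfies
\[
u(N')\le C(1+\log h)+Cu^*/h .
\]
Take the maximum over systems and choose $h=1\vee2C$. Since $u^*$ is finite, it is bounded by a constant. The first claim now follows from \eqref{eq:halving}. For the second, \eqref{eq:escape} gives
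\[
\E\Big[\Big(\sum_{n\ge n_1}\chi_n\Big)^2\Big]\le2\sum_{n\ge n_1}\E\Big[\chi_n\sum_{t\ge0}\chi_{n+t}\Big]\le C\sum_{n\ge n_1}\E[\chi_n\Gamma_n]\le C.\qedhere
\]
\end{proof}

It remains to prove the tail estimate used in Step 2. It is a crude form of the expansion of Bahadur and Ranga Rao \cite{br}, and needs no nonlattice condition.

\begin{lemma}\label{lem:tilt}
There is a constant $n_1$ such that the following holds for a walk $Y$ in any group $g$, for $n\ge n_1$ and $y\ge-a_gn$.
\begin{enumerate}
\item[(a)] $\E[e^{-\theta(Y_n-y)};Y_n\ge y]\le C\,\Prb(Y_n<y)$.
\item[(b)] If also $y\le nI_g/(1+\tau)$, then $\Prb(Y_n<y)$ lies between two constant multiples of
\[
n^{-1/2}\min_{0\le\eta\le1}\varphi_g(\eta)^ne^{\eta y},
\]
and the minimizer lies in a fixed compact subset of $(0,1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Prb^\eta$ tilt each increment by $e^{-\eta\xi_g}/\varphi_g(\eta)$. Uniformly over $\eta\in[0,1]$, the tilted increment has a bounded third absolute moment and a variance bounded away from zero. This follows from Assumption \ref{as:moment}, the bound $e^{-\eta\xi}\le1+e^{-\xi}$, and continuity in $\eta$.

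By the Berry--Esseen theorem \cite[Section XVI.5]{feller}, the distribution function of $Y_n$ under $\Prb^\eta$ is within $C/\sqrt n$ of the normal one with the same mean and variance. So every interval of length one has $\Prb^\eta$-probability at most $C/\sqrt n$. Moreover, for a large constant $h$ and all $n\ge n_1$,
\[
\Prb^\eta\big(-h\le Y_n-n\mu_g(\eta)<0\big)\ge1/\sqrt n,\qquad\Prb(Y_n<nI_g)\ge1/4 .
\]
The second bound proves (a) for $y\ge nI_g$.

Otherwise, choose $\eta$ with $n\mu_g(\eta)=y$. This $\eta$ minimizes $H=\varphi_g(\eta)^ne^{\eta y}$, and $\theta-\eta\ge c$ by the choice of $\theta$. Summing over unit intervals gives
\[
\E[e^{-\theta(Y_n-y)};Y_n\ge y]=H\,\E^\eta[e^{-(\theta-\eta)(Y_n-y)};Y_n\ge y]\le CH/\sqrt n ,
\]
while
\[
\Prb(Y_n<y)=H\,\E^\eta[e^{\eta(Y_n-y)};Y_n<y]\ge e^{-h}H/\sqrt n .
\]
This proves (a) and the lower bound in (b). In (b) we also have $\eta\ge c$, so summing over unit intervals in the last expectation gives the upper bound.
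\end{proof}

\section{Proof of Theorem \ref{thm:fixed}}\label{app:fixed}
Write $m=m_0$ and $\ell=\log K$. If $\alpha<1/\ell$, then $\alpha\log(K/\alpha)$ is bounded and Theorem \ref{thm:main} gives the result. So let $\alpha\ge1/\ell$. We may assume that $K$ is large, since otherwise all quantities are bounded.

By \eqref{eq:introS}, every $j$ with $|j-s|\le2m$ satisfies $j\wedge(K-j)\ge K^{\epsilon/2}$. We use Appendix \ref{app:main} with $\epsilon/2$ in place of $\epsilon$, and with the loss at level $1/\ell$, namely
\[
W(D\mid S)=\ell\,\one\{|D\sd S|\ge m\}.
\]
Condition \eqref{eq:S} holds for all these $j$, and the corresponding values of $n_0$ are of order $\ell$.

\textbf{Step 1: $\Phi_n$ changes sign near a deterministic time.}
Put $\zeta=\ell^{-1/m}$. Let $\nu_n$ be the number of streams with $x_n^k>\zeta$, and let $u_n=\E\nu_n$. If $\nu_n=0$, taking $E=\emptyset$ shows that $\Phi_n\le0$. If $\nu_n\ge m$, then for each $E\in\cE$ we can take $G$ to consist of $m-|E|$ such streams outside $E$, so $\Phi_n>0$. By the inequalities of Markov and Chebyshev,
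\begin{equation}\label{eq:un}
\Prb(\Phi_n>0)\le u_n,\qquad\Prb(\Phi_n\le0)\le C/u_n .
\end{equation}

There are two groups, $g$ and $g'$, and $u_n=\sum_gN_g\Prb(Y_n<y_g)$ with
\[
y_g=\log\frac{N_{g'}+1}{(N_g+1)\zeta}.
\]
Both groups have at least $K^{\epsilon/2}$ streams, so $-\log N_g\le y_g\le\log N_{g'}$. Since $\tilde I_{g'}=I_g$, it follows that $-a_gn\le y_g\le nI_g/(1+\tau)$ for $n\ge n_0$. Apply Lemma \ref{lem:tilt}(b) at times $n$ and $n+t$, and bound the second minimum by its value at the first minimizer. This gives
\[
u_{n+t}\le Ce^{-ct}u_n,\qquad n\ge n_0,\ t\ge0 .
\]
Let $\bar n=\min\{n\ge n_0:u_n\le1\}$. Since $u_{n_0}\le K$, we have $\bar n\le C\ell$. The geometric decay and \eqref{eq:un} give
\begin{equation}\label{eq:transition}
\sum_{n\ge\bar n}\Prb(\Phi_n>0)\le C,\qquad\sum_{n_0\le n<\bar n}\Prb(\Phi_n\le0)\le C .
\end{equation}
With \eqref{eq:V}, this shows that $Q_s(1/\ell)=\bar n+O(1)$. By Theorem \ref{thm:main} at level $1/\ell$,
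\begin{equation}\label{eq:upperfixed}
\E_A[T_{**}]\le1+(1-\alpha+1/\ell)(\bar n+C)\le(1-\alpha)\bar n+C .
\end{equation}

\textbf{Step 2: nearby profiles cannot be distinguished early.}
Let $n_e=\lfloor c_2\ell\rfloor$, where the small constant $c_2>0$ is chosen so that $n_e\le n_0$ for all $|j-s|\le2m$. We claim that, after decreasing $c_2$ if necessary, the total variation distance between $\bP_j$ and $\bP_s$ on $\cF_{n_e}$ is at most $C/\ell$.

Put $\pi=(\int f_0\wedge f_1)^{n_e}$. Under hypothesis $i$, the law of the first $n_e$ observations of a stream can be written as $\pi H+(1-\pi)H_i$, where $H$ does not depend on $i$. Reveal which of the three components generated each stream. By exchangeability, the numbers of streams generated by $H_1$ and by $H_0$ are then sufficient for $j$. They are independent, with laws ${\rm Bin}(j,1-\pi)$ and ${\rm Bin}(K-j,1-\pi)$.

By unimodality, the distance between ${\rm Bin}(r,1-\pi)$ and ${\rm Bin}(r+1,1-\pi)$ is at most the largest atom of the former. This is at most $C(r\pi(1-\pi))^{-1/2}$. For small $c_2$ we have $\pi\ge K^{-\epsilon/4}$, and $1-\pi\ge c$. So the distance is at most $CK^{-\epsilon/8}$, which proves the claim.

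\textbf{Step 3: the lower bound.}
Let $(T,D)\in\Delta_m^{\rm gmr}(\alpha)$, and put $p=\bP_s(T\le n_e)$ and $\cL=\{T>n_e\}$. Apply \eqref{eq:step4b} to the whole space, for which $\omega\le\ell$. For $|j-s|\le2m$ it gives
\begin{equation}\label{eq:earlyfixed}
\bP_j(\cC,\ T\le n_0)\le C/\ell ,
\end{equation}
where $n_0$ is the value belonging to $j$. Together with Step 2, this shows that $\bP_j(\cC^c,\ T\le n_e)\ge p-C/\ell$. Early stopping therefore uses up the error budget of every nearby profile. What remains is
\[
\bP_j(\cC^c\cap\cL)\le q:=\alpha-p+C/\ell,\qquad|j-s|\le2m .
\]
So \eqref{eq:step4} applies to $\cL$ with $\omega\le q\ell$. Using also \eqref{eq:transition} and \eqref{eq:earlyfixed}, we obtain
\begin{align*}
\bE_s[(\bar n-T)^+;\cC\cap\cL]&\le n_0\bP_s(\cC,T\le n_0)+\sum_{n_0\le n<\bar n}\big[\bP_s(\cC\cap\cL,T\le n,\Phi_n>0)+\Prb(\Phi_n\le0)\big]\\
&\le C+C\log^+(q\ell).
\end{align*}
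Adding the contributions of $\cL^c$ and $\cC^c\cap\cL$ gives
\[
\bar n-\bE_sT\le p\bar n+q(\bar n-n_e)+C+C\log^+(q\ell)\le\alpha\bar n+C+\big[C\log^+(q\ell)-qn_e\big].
\]
The bracket is bounded above, because $n_e\ge c\ell$. Hence $\Tb_s\ge(1-\alpha)\bar n-C$. With \eqref{eq:upperfixed} and $\bar n\le C\ell$, this proves the first claim.

\textbf{Step 4: the explicit formula.}
Let $s/K$ lie in a compact subset of $(0,1)$, so that \eqref{eq:introS} holds with $\epsilon=1/2$ for large $K$. Then $y_g=m^{-1}\log\ell+O(1)$ for both groups. The function $\log\varphi_g$ has minimum $-I_*$, attained at $\eta_g=\eta_*$ for nulls and at $\eta_g=1-\eta_*$ for signals. Its second derivative is bounded away from zero, so
\[
\min_\eta\{n\log\varphi_g(\eta)+\eta y_g\}=-nI_*+\eta_gy_g+O(y_g^2/n).
\]
By Lemma \ref{lem:tilt}(b), for $n_0\le n\le\bar n$,
\[
\log u_n=\ell-nI_*+\Big(\frac{\bar\eta}{m}-\frac12\Big)\log\ell+O(1).
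\]
Lemma \ref{lem:early} and \eqref{eq:un} give $u_{n_0}\ge1/2$. If $\bar n>n_0$, then $u_{\bar n-1}>1\ge u_{\bar n}$. In either case the last display shows that $\log u_{\bar n}=O(1)$. Solving for $\bar n$ gives \eqref{eq:fixed}.\hfill$\square$

\end{document}
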